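\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\title{Unbounded Extremal Solutions in Low Dimensions\\ on Weakly Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\repart}{Re}
\DeclareMathOperator{\id}{id}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Mathematics Subject Classification (2020):} 35J61, 35B44, 35B65, 35K58.}
\footnotetext{\textbf{Keywords:} Gelfand problem; extremal solution; weakly Lipschitz domain; principal eigenfunction; boundary blow-up}

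\begin{abstract}
  Brezis asked whether the extremal solution of the Dirichlet problem for $-\Delta u=\lambda f(u)$ can be unbounded in low dimensions. On smooth domains it is now known to be bounded up to dimension nine for every positive, increasing and superlinear $f$. We show that this fails on weakly Lipschitz domains in every dimension $N\geq 2$. Our domain is a bi-Lipschitz image of a convex cone with arbitrarily small distortion, and $f$ differs from a power by an arbitrarily small relative error. The extremal solution is not even integrable. On the same domain we obtain weak solutions for an interval of parameters beyond the extremal one, and solutions of the associated heat equation that blow up incompletely at a single boundary point. The main tool is a comparison of solutions with the principal eigenfunction of the cross-section, based on a Liouville property in one dimension.
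\end{abstract}

\section{Introduction}
The method of monotone iteration provides a branch of minimal solutions $u_\lambda$ of the Gelfand problem
\begin{equation}
  \label{eq:gelfand}
  -\Delta u=\lambda f(u)\quad\text{in $\Omega$,}\qquad u=0\quad\text{on $\partial\Omega$,}
\end{equation}
under very weak assumptions on the bounded domain $\Omega\subseteq\mathbb R^N$. The usual conditions on the nonlinearity are
\begin{equation}
  \label{eq:admissible}
  f(0)>0,\qquad f'\geq 0,\qquad \lim_{s\to\infty}\frac{f(s)}{s}=\infty.
\end{equation}
There is then an extremal parameter $\lambda^*\in(0,\infty)$ such that bounded solutions exist for $\lambda<\lambda^*$, but not for $\lambda>\lambda^*$. The increasing limit $u^*$ of $u_\lambda$ as $\lambda\uparrow\lambda^*$ is the \emph{extremal solution}. It is unbounded if $\Omega$ is a ball, $f(s)=e^s$ and $N\geq 10$. Brezis \cite[Open problem~1]{brezis} asked whether in low dimensions one can construct some $f$ and some $\Omega$ for which $u^*$ is unbounded, and Brezis and V\'azquez \cite{bv} asked whether $u^*$ always lies in $H_0^1(\Omega)$.

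For smooth domains these questions have been answered in favour of regularity. Crandall and Rabinowitz \cite{cr} dealt with exponentials and powers. After results in dimensions up to four by Nedev \cite{nedev}, Cabr\'e \cite{cabre10} and Villegas \cite{villegas}, it was shown by Cabr\'e, Figalli, Ros-Oton and Serra \cite{cfrs} that $u^*\in H_0^1(\Omega)$, and that $u^*$ is bounded for $N\leq 9$, if $\Omega$ is of class $C^3$ and $f$ is convex. Cabr\'e \cite{cabre22} asks whether the assumptions on the nonlinearity and on the domain can be relaxed. Erneta \cite{erneta} reached $C^{1,1}$-domains for convex $f$. Very recently Le \cite[Corollary~1.2]{le} proved that on $C^3$-domains \eqref{eq:admissible} alone implies the boundedness of $u^*$ for $3\leq N\leq 9$. For smooth planar domains this was known from \cite{cabre10}.

Our purpose is to show that in the class \eqref{eq:admissible} the answer to both questions is reversed if the boundary is merely a Lipschitz manifold, and that this happens already in the plane. We construct a domain $\Omega=\Psi(K)$, where $K$ is a truncated circular cone and $\Psi-\id$ has an arbitrarily small Lipschitz constant. Domains that are locally bi-Lipschitz equivalent to a half-space, as this one is, are called \emph{weakly Lipschitz}. For $N=2$ our domain is a narrow triangle with two slightly corrugated sides. The nonlinearity has the form
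\begin{equation}
  \label{eq:form}
  f(s)=(1+s)^p\bigl(1+h(\log(1+s))\bigr),
\end{equation}
where $p>1$ is close to one and $h$ is small in $C^2(\mathbb R)$. In Theorem~\ref{thm:main} we prove that $u^*$ grows like $|x|^{-2/(p-1)}$ at the vertex and does not belong to $L^1(\Omega)$. We are not aware of an earlier example of an unbounded extremal solution of \eqref{eq:gelfand}, \eqref{eq:admissible} in a dimension below ten. We stress that our $f$ is not convex and that $\partial\Omega$ is not a graph near the vertex. We do not decide what happens for convex $f$ on rough domains, nor what happens on domains bounded by Lipschitz graphs.

The construction also concerns the results of Brezis, Cazenave, Martel and Ramiandrisoa \cite{bcmr}. For convex $f$ and smooth $\Omega$ they proved that there is no weak solution for $\lambda>\lambda^*$, and that the existence of a weak solution implies global existence for the parabolic problem with zero initial value. We show that on our domain both statements fail for a nonlinearity of the form \eqref{eq:form}, where weak solutions are defined by means of the Green function.

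The closest earlier examples are the unbounded very weak solutions of $-\Delta u=u^p$ at conical corners found by Hor\'ak, McKenna and Reichel \cite{hmr}. These solutions are not minimal, since zero is a solution as well. The difficulty in our situation is to rule out \emph{all} smaller solutions. We do this by tuning the corrugation of the boundary to the oscillation of $f$.

In Section~\ref{sec:minimal} we collect the facts on minimal solutions that we need. Section~\ref{sec:liouville} contains a Liouville property for an ordinary differential equation. It rests on the familiar device of dividing by a positive supersolution, see for instance \cite{bcn}. In Section~\ref{sec:cone} we define the domain and construct a singular supersolution. We use the known principle that small changes in the width of a thin domain act as a potential, see \cite{fs}. Thin domains were recently used for other questions on \eqref{eq:gelfand} in \cite{yz,zhang}. In Section~\ref{sec:comparison} we compare solutions with the principal eigenfunction of the cross-section. The results on the elliptic and the parabolic problem are then proved in Sections~\ref{sec:gelfand} and~\ref{sec:parabolic}.

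\section{Minimal solutions and supersolutions}
\label{sec:minimal}
In this section $\Omega\subseteq\mathbb R^N$ is a bounded domain satisfying an exterior cone condition at every boundary point, and $\mathcal G$ is its Green operator. We call $f\in C^\infty([0,\infty))$ \emph{admissible} if it satisfies \eqref{eq:admissible}. Let $f$ be admissible and $\lambda>0$.

\begin{definition}[Weak solutions and supersolutions]
  A \emph{weak solution} of \eqref{eq:gelfand} is a function $0\leq u\in L^1_{\mathrm{loc}}(\Omega)$ with $u=\lambda\mathcal Gf(u)$. A \emph{supersolution} on an open set $U$ is a function $0\leq w\in C(U)$ such that $-\Delta w\geq\lambda f(w)$ in the sense of distributions on $U$.
\end{definition}

On smooth domains this notion of weak solution agrees with that in \cite{bcmr}. On rough domains it does not imply that $u\in L^1(\Omega)$. A supersolution is allowed to be unbounded near the boundary.

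We set $u^{(0)}:=0$ and $u^{(k+1)}:=\lambda\mathcal Gf(u^{(k)})$. These functions are continuous on $\bar\Omega$, vanish on $\partial\Omega$, and increase with $k$ and with $\lambda$. We denote their pointwise limit, finite or not, by $u_\lambda$ and let
\begin{equation*}
  \lambda^*(f):=\sup\{\lambda>0\colon u_\lambda\text{ is bounded}\}.
\end{equation*}
The following facts are standard. We give the proof since our supersolutions are unbounded.

\begin{lemma}[Minimal solutions]
  \label{lem:minimal}
  Let $f$ and $\tilde f$ be admissible.
  \begin{enumerate}[\upshape (i)]
  \item If $w$ is a supersolution on $\Omega$, then $u_\lambda\leq w$ and $u_\lambda$ is a weak solution in $C^\infty(\Omega)$. Near a boundary point at which $w$ is locally bounded, $u_\lambda$ vanishes continuously on $\partial\Omega$. If $\partial\Omega$ is smooth there, then $u_\lambda$ is smooth up to the boundary.
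  \item We have $u_\lambda=\sup_{\lambda'<\lambda}u_{\lambda'}$. In particular $u^*=u_{\lambda^*(f)}$.
  \item We have $0<\lambda^*(f)<\infty$. If $f\leq c\tilde f$, then $\lambda^*(\tilde f)\leq c\lambda^*(f)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) If $u^{(k)}\leq w$, then $w-u^{(k+1)}$ is superharmonic with non-negative lower limit at $\partial\Omega$. Hence $u^{(k+1)}\leq w$, and so $u_\lambda\leq w$. By monotone convergence $u_\lambda=\lambda\mathcal Gf(u_\lambda)$. Wherever $w$ is bounded, $u^{(k)}$ and $\Delta u^{(k)}$ are bounded uniformly in $k$. A local barrier and elliptic regularity give the remaining claims.

  (ii) Each $u^{(k)}$ depends continuously on $\lambda$, and the suprema over $k$ and $\lambda'$ can be interchanged.

  (iii) The function $\mathcal G1$ is a bounded supersolution for small $\lambda$. Testing the equation for a bounded solution with the principal eigenfunction of $\Omega$ gives $\lambda\inf_{s>0}f(s)/s\leq\lambda_1(\Omega)$. Finally, a bounded solution for $(\lambda,\tilde f)$ is a supersolution for $(\lambda/c,f)$.
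\end{proof}

By (i), the function $u_\lambda$ is bounded if and only if \eqref{eq:gelfand} has a bounded solution. Thus $\lambda^*(f)$ is the usual extremal parameter.

\begin{lemma}[Pasting of supersolutions]
  \label{lem:pasting}
  Let $w$ be a supersolution on $\Omega$ and let $W\in C(\bar U)$ be a supersolution on an open set $U\subseteq\Omega$. Suppose that $W\geq w$ on $\Omega\cap\partial U$. Then the function $\tilde w$ equal to $\min\{w,W\}$ on $U$ and to $w$ on $\Omega\setminus U$ is a supersolution on $\Omega$.
\end{lemma}
\begin{proof}
  The function $\tilde w$ is continuous. As $f$ is increasing, $-\Delta w\geq\lambda f(\tilde w)$ on $\Omega$ and $-\Delta W\geq\lambda f(\tilde w)$ on $U$. After subtracting a local Newtonian potential of $\lambda f(\tilde w)$, the claim is the pasting lemma for superharmonic functions.
\end{proof}

\section{A Liouville property in one dimension}
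\label{sec:liouville}
From now on $N\geq 2$ and $B$ is the open unit ball in $\mathbb R^{N-1}$. Let $\mu<\mu_2$ be the first two Dirichlet eigenvalues of $-\Delta$ on $B$, and let $\varphi>0$ be the principal eigenfunction with $\int_B\varphi^2\,dz=1$. We put $m:=\int_B\varphi\,dz$. By continuity we can fix $\omega\in(0,1]$ such that
\begin{equation*}
  \kappa:=\int_B\varphi^{2+i\omega}\,dz\neq 0.
\end{equation*}
The function
\begin{equation}
  \label{eq:g}
  g(s):=-\repart\bigl(\kappa^{-1}s^{1+i\omega}\bigr),\qquad g(0):=0,
\end{equation}
is globally Lipschitz continuous on $[0,\infty)$. It is chosen so that
\begin{equation}
  \label{eq:G}
  G(a):=\mu\int_B\bigl(1+g(a\varphi)\bigr)\varphi\,dz
  =\mu m-\mu a\cos(\omega\log a)
\end{equation}
for all $a\geq 0$, where the last term is zero for $a=0$.

Let $P:=2\pi/\omega$. Given $\ell\geq 12$ we choose a smooth non-decreasing function $S=S_\ell$ on $\mathbb R$ with
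\begin{equation*}
  S=0\quad\text{on $[0,\ell-1/\ell]$}\qquad\text{and}\qquad S(y+\ell)=S(y)+P.
\end{equation*}
Thus $S$ is a staircase with long steps at the heights $kP$, and
\begin{equation}
  \label{eq:S-linear}
  |S(y)-Py/\ell|\leq P.
\end{equation}
We define the potential
\begin{equation*}
  V:=S''+(S')^2+e^{-S}G(e^S)+\frac1\ell.
\end{equation*}
It is bounded on $[0,\infty)$, and so is each of its derivatives. By construction
\begin{equation}
  \label{eq:ode-super}
  -(e^S)''+Ve^S=G(e^S)+\frac1\ell e^S,
\end{equation}
so $e^S$ is a strict supersolution of $-a''+Va=G(a)$. If we write $a=\alpha e^S$, then
\begin{equation}
  \label{eq:quotient}
  e^{-S}\bigl(-a''+Va-G(a)\bigr)
  =-e^{-2S}\bigl(e^{2S}\alpha'\bigr)'-H(S,\alpha)+\frac\alpha\ell,
\end{equation}
where
\begin{equation*}
  H(s,\alpha):=\mu me^{-s}(1-\alpha)
  +\mu\alpha\bigl(\cos(\omega s)-\cos(\omega s+\omega\log\alpha)\bigr).
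\end{equation*}
The function $H$ is bounded and continuous on $[0,\infty)\times[0,2]$. The reason for our choice of $S$ is that on the steps
\begin{equation}
  \label{eq:H-steps}
  H(kP,\alpha)=\mu me^{-kP}(1-\alpha)+\mu\alpha\bigl(1-\cos(\omega\log\alpha)\bigr),
\end{equation}
and both terms are non-negative for $0\leq\alpha\leq 1$.

\begin{proposition}[Liouville property]
  \label{prop:liouville}
  There exists $\ell\geq 12$ with the following property. Let $y_0\geq\ell/2$ and $I:=(y_0-\ell/4,y_0+\ell/4)$. Suppose that $\alpha\in C^2(I)$ satisfies
  \begin{equation}
    \label{eq:approximate-ode}
    0\leq\alpha\leq 1+\frac1\ell
    \qquad\text{and}\qquad
    \Bigl|e^{-2S}\bigl(e^{2S}\alpha'\bigr)'+H(S,\alpha)\Bigr|\leq\frac3\ell
  \end{equation}
  on $I$. Then $\alpha(y_0)\neq 1/2$. If $y_0=\ell/2$, then $\alpha(y_0)>1/2$.
\end{proposition}
\begin{proof}
  Otherwise there are counterexamples with $\ell_j\to\infty$ and centres $y_j$. We translate $y_j$ to the origin and denote the translated functions by $\alpha_j$ and $S_j$. Passing to a subsequence, either $\alpha_j(0)=1/2$ for all $j$, or $y_j=\ell_j/2$ and $\alpha_j(0)\leq 1/2$ for all $j$.

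  Set $\rho_j:=e^{2S_j-2S_j(0)}$ and $q_j:=\rho_j\alpha_j'$. On $(-\ell_j/4,\ell_j/4)$ we have $e^{-2P}\leq\rho_j\leq e^{2P}$ and
  \begin{equation}
    \label{eq:flux}
    -q_j'=\rho_jH(S_j,\alpha_j)+O(1/\ell_j).
  \end{equation}
  Hence $q_j'$ is uniformly bounded. By the mean value theorem every subinterval of length one contains a point with $|\alpha_j'|\leq 2$, so $q_j$ and $\alpha_j'$ are uniformly bounded as well. Passing to a further subsequence, $\alpha_j\to\alpha$ and $q_j\to q$ locally uniformly on $\mathbb R$, where $0\leq\alpha\leq 1$.

  Outside a set of measure at most $1/\ell_j$ the values of $S_j$ are multiples of $P$. There $H(S_j,\alpha_j)\geq-\mu m/\ell_j$ by \eqref{eq:H-steps}. Hence \eqref{eq:flux} shows that $q$ is non-increasing. Suppose that $q(\bar y)<0$. Then for every $R>0$ we have $\alpha_j'\leq e^{-2P}q(\bar y)/2$ on $[\bar y,\bar y+R]$ if $j$ is large. For large $R$ this contradicts $0\leq\alpha_j\leq 2$. Looking to the left of $\bar y$ we exclude $q(\bar y)>0$ in the same way. Thus $q=0$ and $\alpha$ is constant.

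  Integrating \eqref{eq:flux} over $[0,1]$ we now obtain
  \begin{equation*}
    \lim_{j\to\infty}\int_0^1\rho_j\Bigl(me^{-S_j}(1-\alpha)
    +\alpha\bigl(1-\cos(\omega\log\alpha)\bigr)\Bigr)\,dy=0.
  \end{equation*}
  Both terms in the bracket are non-negative. Since $0<\omega\log 2<2\pi$, the second one shows that $\alpha\neq 1/2$. If $y_j=\ell_j/2$, then $S_j=0$ on $[0,1]$ and the first one shows that $\alpha=1$. In either case we have a contradiction.
\end{proof}

For the rest of the paper we fix $\ell$ as in Proposition~\ref{prop:liouville}, and with it $S$ and $V$. All of these depend only on $N$.

\section{A supersolution on a corrugated cone}
\label{sec:cone}
We now introduce a small parameter $\eps>0$. In this section and the next, constants $C$ and $O$-terms are independent of $\eps$ and of the point under consideration. We set
\begin{equation}
  \label{eq:parameters}
  p:=1+\eps^3,\quad
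  \gamma:=\frac{\eps^3P}{2\ell},\quad
  \vartheta:=\eps\gamma,\quad
  \lambda_-:=\frac{\mu}{\vartheta^2},\quad
  \lambda_+:=(1+\eps^3)\lambda_-.
\end{equation}
We write $x=(x',x_N)\in\mathbb R^{N-1}\times\mathbb R$. For $0<x_N\leq 1$ we define $y\geq 0$ and $\varrho(x_N)$ by
\begin{equation*}
  x_N=e^{-\gamma y}\qquad\text{and}\qquad
  \varrho(x_N):=\vartheta x_N\exp\Bigl(-\frac{\eps^2V(y)}{2\mu}\Bigr).
\end{equation*}
Our domain is
\begin{equation}
  \label{eq:Omega}
  \Omega:=\{x\in\mathbb R^N\colon 0<x_N<1,\ |x'|<\varrho(x_N)\}.
\end{equation}
Its lateral boundary is smooth. It satisfies an exterior cone condition everywhere, since it lies between the hyperplanes $x_N=0$ and $x_N=1$. Note that by \eqref{eq:S-linear} and \eqref{eq:parameters}
\begin{equation}
  \label{eq:scale}
  e^{-P}x_N^{-2/(p-1)}\leq e^{S(y)}\leq e^{P}x_N^{-2/(p-1)}.
\end{equation}

\begin{lemma}[Shape of the domain]
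  \label{lem:shape}
  Let $K:=\{x\colon 0<x_N<1,\ |x'|<\vartheta x_N\}$. There exists a smooth bijection $\Psi\colon K\to\Omega$ such that $\Psi-\id$ has Lipschitz constant at most $C\eps^2$.
\end{lemma}
\begin{proof}
  Let $\Psi(x):=\bigl(e^{-\eps^2V(y)/(2\mu)}x',x_N\bigr)$. On $K$ we have
  $|x'|\,|dy/dx_N|\leq\vartheta/\gamma=\eps$. Therefore $|D\Psi-I|\leq C\eps^2$ on the convex set $K$.
\end{proof}

We work in the coordinates $z:=x'/\varrho(x_N)$ and $y$, in which $\Omega$ becomes $B\times(0,\infty)$. Let
\begin{equation*}
  Z:=z\cdot\nabla_z\qquad\text{and}\qquad b(y):=\gamma+\frac{\eps^2V'(y)}{2\mu}.
\end{equation*}
By the chain rule $x_N\partial_{x_N}=-\gamma^{-1}(\partial_y+bZ)$. Since $x_N^2\partial_{x_N}^2=(x_N\partial_{x_N})^2-x_N\partial_{x_N}$ we obtain
\begin{equation}
  \label{eq:laplacian}
  \mathcal A:=\vartheta^2x_N^2\Delta
  =e^{\eps^2V/\mu}\Delta_z+\eps^2\partial_y^2+\eps^2\mathcal R,
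\end{equation}
where
\begin{equation}
  \label{eq:remainder}
  \mathcal R:=2bZ\partial_y+b^2Z^2+(b'+\gamma b)Z+\gamma\partial_y.
\end{equation}
All coefficients of $\mathcal R$ and their first derivatives are $O(\eps^2)$.

Our basic nonlinearity is
\begin{equation}
  \label{eq:f0}
  f_0(s):=(s+\eps^2)^{p}\bigl(1+h_0(\log(s+\eps^2))\bigr),
  \qquad h_0(\sigma):=-\eps^2\repart\bigl(\kappa^{-1}e^{i\omega\sigma}\bigr).
\end{equation}
It is admissible for small $\eps$.

\begin{lemma}[Expansion of the nonlinearity]
  \label{lem:expansion}
  Let $M>0$. If $\lambda\in[\lambda_-,\lambda_+]$, $y\geq 0$ and $0\leq s\leq Me^{S(y)}$, then
  \begin{equation}
    \label{eq:expansion}
    \lambda\vartheta^2x_N^2f_0(s)=\mu s+\eps^2\mu\bigl(1+g(s)\bigr)+O\bigl(\eps^3e^{S(y)}\bigr),
  \end{equation}
  with a constant depending only on $N$ and $M$.
\end{lemma}
\begin{proof}
  Let $\xi:=s+\eps^2$ and $\tau:=\xi e^{-Py/\ell}$. Since $x_N^2=e^{-\eps^3Py/\ell}$ we have
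  \begin{equation*}
    x_N^2f_0(s)=\tau^{\eps^3}\bigl(\xi+\eps^2g(\xi)\bigr).
  \end{equation*}
  By \eqref{eq:S-linear} and since $e^S\geq 1$ we have $0<\tau\leq(M+1)e^P$. Hence $\tau|\tau^{\eps^3}-1|\leq C\eps^3$. Moreover $|\xi+\eps^2g(\xi)|\leq C\tau e^S$, so the factor $\tau^{\eps^3}$ can be replaced by one at the cost of $O(\eps^3e^S)$. The claim follows because $g(\xi)=g(s)+O(\eps^2)$ and $\lambda\vartheta^2=\mu+O(\eps^3)$.
\end{proof}

\begin{proposition}[Singular supersolution]
  \label{prop:supersolution}
  If $\eps$ is small enough, then \eqref{eq:gelfand} with $f=f_0$ and $\lambda=\lambda_+$ has a supersolution $\bar u$ on $\Omega$ such that
  \begin{equation}
    \label{eq:ubar}
    \bar u=\bigl(1+O(\eps^2)\bigr)e^{S(y)}\varphi(z).
  \end{equation}
\end{proposition}
\begin{proof}
  Define
  \begin{equation*}
    F(z,y):=\mu\bigl(1+g(e^{S(y)}\varphi(z))\bigr)+\frac{e^{S(y)}}{m\ell}.
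  \end{equation*}
  By \eqref{eq:G} and \eqref{eq:ode-super}
  \begin{equation}
    \label{eq:F-projection}
    \int_BF\varphi\,dz=-(e^S)''+Ve^S.
  \end{equation}
  For each $y$ let $\chi(\cdot\,,y)\in H_0^1(B)$ be the solution orthogonal to $\varphi$ of
  \begin{equation}
    \label{eq:corrector}
    -\Delta_z\chi-\mu\chi=F-\varphi\int_BF\varphi\,dz.
  \end{equation}
  It exists by the Fredholm alternative. By \eqref{eq:g}, $F$ is a linear combination of four fixed Lipschitz functions of $z$ with coefficients $1$, $e^S$, $e^S\cos(\omega S)$ and $e^S\sin(\omega S)$. By Schauder theory $\chi$ is a combination with the same coefficients of four fixed functions in $C^2(\bar B)$ vanishing on $\partial B$. Hence $\chi$ and its derivatives up to order two are $O(e^S)$. As $\varphi$ is comparable to $1-|z|$, we also have $|\chi|\leq Ce^S\varphi$.

  We set $\bar u:=e^S\varphi+\eps^2\chi$. Then \eqref{eq:ubar} holds, and $\bar u>0$ for small $\eps$. Using \eqref{eq:laplacian}, \eqref{eq:F-projection} and \eqref{eq:corrector} we find
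  \begin{equation*}
    \begin{split}
      -\mathcal A\bar u
      &=\mu e^S\varphi+\eps^2\Bigl(\bigl(Ve^S-(e^S)''\bigr)\varphi-\Delta_z\chi\Bigr)+O(\eps^4e^S)\\
      &=\mu\bar u+\eps^2F+O(\eps^4e^S).
    \end{split}
  \end{equation*}
  Since $g(\bar u)=g(e^S\varphi)+O(\eps^2e^S)$, Lemma~\ref{lem:expansion} gives
  \begin{equation*}
    \vartheta^2x_N^2\bigl(-\Delta\bar u-\lambda_+f_0(\bar u)\bigr)
    =\frac{\eps^2e^S}{m\ell}+O(\eps^3e^S).
  \end{equation*}
  This is positive for small $\eps$.
\end{proof}

Clearly $\bar u$ is also a supersolution for every $\lambda\leq\lambda_+$ and every admissible $f\leq f_0$.

\section{Comparison with the principal eigenfunction}
\label{sec:comparison}
We next show that a solution below $\bar u$ cannot fall far below it. For a function $u$ on $\Omega$ we define its relative amplitude by
\begin{equation*}
  \alpha_u(y):=e^{-S(y)}\int_Bu(z,y)\varphi(z)\,dz.
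\end{equation*}
We allow an error in the equation, as this is needed for the parabolic problem.

\begin{theorem}[Amplitude comparison]
  \label{thm:comparison}
  If $\eps$ is small enough, then the following holds for all $\lambda\in[\lambda_-,\lambda_+]$ and all $y_0\geq\ell/2$. Suppose that on the part of $\Omega$ where $|y-y_0|<\ell/2$ the function $u$ is smooth up to the lateral boundary and satisfies
  \begin{equation}
    \label{eq:approximate-pde}
    0\leq u\leq\bar u
    \qquad\text{and}\qquad
    \vartheta^2x_N^2\bigl|\Delta u+\lambda f_0(u)\bigr|\leq\eps^3e^S.
  \end{equation}
  Then $\alpha_u(y_0)\neq 1/2$. If $y_0=\ell/2$, then $\alpha_u(y_0)>1/2$.
\end{theorem}
\begin{proof}
  Let $E:=e^{S(y_0)}\geq 1$ and $I_j:=\{y\colon|y-y_0|<\ell/4+j\}$ for $j=0,1,2$. On $I_2$ we have $e^{-P}E\leq e^S\leq e^PE$. By \eqref{eq:ubar} we have $0\leq u\leq CE$ there, and $u=0$ for $z\in\partial B$. It follows from \eqref{eq:laplacian}, \eqref{eq:expansion} and \eqref{eq:approximate-pde} that
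  \begin{equation}
    \label{eq:straightened}
    -e^{\eps^2V/\mu}\Delta_zu-\eps^2u_{yy}-\eps^2\mathcal Ru
    =\mu u+\eps^2\mu\bigl(1+g(u)\bigr)+O(\eps^3E)
  \end{equation}
  on $B\times I_2$.

  (a) We first estimate the remainder. In the variables $(z,y/\eps)$ the operator $\mathcal A$ is uniformly elliptic, with coefficients bounded in $C^1$ independently of $\eps$ and $y_0$. The right hand side of \eqref{eq:straightened} is $O(E)$. We apply the local $W^{2,q}$-estimates with $q>N$ on cylinders of unit length, see \cite[Theorems~9.11 and~9.13]{gt}. They give
  \begin{equation}
    \label{eq:gradient}
    |\nabla_zu|+\eps|u_y|\leq CE\qquad\text{on $B\times I_1$.}
  \end{equation}
  Let $\psi\in C^1(\bar B)$ vanish on $\partial B$. Then $\int_B\psi\,Zw\,dz=-\int_Bw\operatorname{div}(z\psi)\,dz$ for all $w\in C^1(\bar B)$. We use this with $w=u_y$ and $w=Zu$ for the first two terms of \eqref{eq:remainder}. As the coefficients are $O(\eps^2)$, we deduce from \eqref{eq:gradient} that
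  \begin{equation}
    \label{eq:remainder-bound}
    \Bigl|\int_B\psi\,\mathcal Ru\,dz\Bigr|\leq C\eps E\|\psi\|_{C^1(\bar B)}
    \qquad\text{for all $y\in I_1$.}
  \end{equation}

  (b) We next show that $u$ is close to a multiple of $\varphi$. Let
  \begin{equation*}
    a:=\int_Bu\varphi\,dz,\qquad v:=u-a\varphi,\qquad n:=\int_Bv^2\,dz.
  \end{equation*}
  Then $v(\cdot\,,y)$ is orthogonal to $\varphi$, vanishes on $\partial B$ and has $C^1$-norm at most $CE$. In particular
  \begin{equation*}
    -\int_Bv\Delta_zu\,dz=\int_B|\nabla_zv|^2\,dz\geq\mu_2n
    \quad\text{and}\quad
    \frac12n''\geq\int_Bvv_{yy}\,dz=\int_Bvu_{yy}\,dz.
  \end{equation*}
  Multiplying \eqref{eq:straightened} by $v$, integrating over $B$ and using \eqref{eq:remainder-bound}, we obtain
  \begin{equation*}
    \eps^2n''\geq\beta^2n-C\eps^2E^2\qquad\text{on $I_1$,}
  \end{equation*}
  where $\beta:=\sqrt{2(\mu_2-\mu)}$. As $n\leq CE^2$, the maximum principle on $I_1$ yields
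  \begin{equation}
    \label{eq:orthogonal}
    n(y)\leq CE^2\Bigl(\eps^2+\frac{\cosh(\beta(y-y_0)/\eps)}{\cosh(\beta(\ell/4+1)/\eps)}\Bigr)
    \leq C\eps^2E^2\qquad\text{for all $y\in I_0$.}
  \end{equation}

  (c) Finally we multiply \eqref{eq:straightened} by $\varphi$ and integrate over $B$. As $g$ is Lipschitz continuous, \eqref{eq:G} and \eqref{eq:orthogonal} show that $\mu\int_B(1+g(u))\varphi\,dz=G(a)+O(\eps E)$ on $I_0$. Together with \eqref{eq:remainder-bound} this gives
  \begin{equation*}
    \mu e^{\eps^2V/\mu}a-\eps^2a''=\mu a+\eps^2G(a)+O(\eps^3E),
  \end{equation*}
  and therefore $-a''+Va-G(a)=O(\eps E)$ on $I_0$. By \eqref{eq:ubar} we also have $0\leq\alpha_u\leq 1+C\eps^2$. In view of \eqref{eq:quotient}, the function $\alpha_u=e^{-S}a$ satisfies \eqref{eq:approximate-ode} as soon as $C\eps\leq 1/\ell$. Hence Proposition~\ref{prop:liouville} applies.
\end{proof}

\section{The Gelfand problem on the corrugated cone}
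\label{sec:gelfand}
We now return to problem \eqref{eq:gelfand} and state our main theorem.

\begin{theorem}
  \label{thm:main}
  Let $N\geq 2$ and $0<\delta<1/N$. There exist a truncated circular cone $K=\{x\colon 0<x_N<1,\ |x'|<\vartheta x_N\}$, a domain $\Omega=\Psi(K)$ such that $\Psi-\id$ has Lipschitz constant at most $\delta$, and $p\in(1,1+\delta)$ with the following properties.
  \begin{enumerate}[\upshape (i)]
  \item There is an admissible $f$ whose extremal solution satisfies
    \begin{equation}
      \label{eq:rate}
      c\,r^{-2/(p-1)}\leq\max_{x_N=r}u^*(x)\leq C\,r^{-2/(p-1)}
    \end{equation}
    for some $c,C>0$ and all small $r>0$. Moreover, $\int_\Omega(u^*)^q\,dx=\infty$ for all $q>N(p-1)/2$. In particular $u^*$ lies in none of the spaces $L^\infty(\Omega)$, $H_0^1(\Omega)$ and $L^1(\Omega)$.
  \item There is an admissible $f$ for which \eqref{eq:gelfand} has a weak solution for every $\lambda$ in a non-empty open interval with left end point $\lambda^*(f)$. These solutions are smooth in $\Omega$ and vanish continuously on $\partial\Omega\setminus\{0\}$.
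  \end{enumerate}
  In both cases $f'>0$, and $f$ has the form \eqref{eq:form} with $|h|,|h'|,|h''|\leq\delta$.
\end{theorem}

The proof is divided into several propositions. We use the domain \eqref{eq:Omega} and nonlinearities of the form
\begin{equation}
  \label{eq:form-eps}
  f(s)=(s+\eps^2)^p\bigl(1+h(\log(s+\eps^2))\bigr).
\end{equation}
The substitution $u=\eps^2\tilde u$ turns \eqref{eq:form-eps} into \eqref{eq:form}. It only translates $h$ and multiplies $\lambda$ by a constant. Note that \eqref{eq:form-eps} is admissible with $f'>0$ whenever $h$ is smooth and $|h|,|h'|\leq\delta$. Throughout we assume that $\eps$ is so small that Proposition~\ref{prop:supersolution} and Theorem~\ref{thm:comparison} apply, that $\varrho(x_N)\leq x_N$, and that $\bar u\leq 2e^S\varphi$.

\begin{proposition}[Weak solutions beyond the extremal parameter]
  \label{prop:gap}
  Let $f=f_0$ and $\lambda\in[\lambda_-,\lambda_+]$. Then $u_\lambda$ is an unbounded weak solution of \eqref{eq:gelfand} with $u_\lambda\leq\bar u$. In particular $\lambda^*(f_0)\leq\lambda_-$.
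\end{proposition}
\begin{proof}
  By Proposition~\ref{prop:supersolution} and Lemma~\ref{lem:minimal}, $u:=u_\lambda$ is a weak solution with $u\leq\bar u$, and it is smooth up to the lateral boundary. Hence Theorem~\ref{thm:comparison} applies for every $y_0\geq\ell/2$. The continuous function $\alpha_u$ exceeds $1/2$ at $\ell/2$ and does not take the value $1/2$ on $[\ell/2,\infty)$. Therefore $\alpha_u>1/2$ on this interval. As $S(y)\to\infty$ for $y\to\infty$, it follows that $u$ is unbounded.
\end{proof}

We next show that a small reduction of $f_0$ on one band of values, however high, restores boundedness. For $k\in\mathbb Z$ we let
\begin{equation*}
  r_k:=e^{-\gamma k\ell},
\end{equation*}
so that $x_N=r_k$ corresponds to $y=k\ell$ and $S=kP$.

\begin{lemma}[Bounded supersolutions]
  \label{lem:blocking}
  For every $\eta\in(0,1)$ there exists $A>0$ such that the following holds for all sufficiently small $\eps$ and all $k\geq 1$. If $f\leq f_0$ is admissible and
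  \begin{equation}
    \label{eq:band}
    f(s)\leq(1-\eta)f_0(s)\qquad\text{whenever $|\log(s+\eps^2)-kP|\leq A$,}
  \end{equation}
  then $\lambda^*(f)\geq\lambda_+$.
\end{lemma}
\begin{proof}
  On $U:=\Omega\cap\{x_N<r_k\}$ we have $|x'|\leq(1+C\eps^2)\vartheta r_k$. Define
  \begin{equation*}
    W(x):=Me^{kP}\varphi\Bigl(\frac{(1-\eta/4)x'}{\vartheta r_k}\Bigr),
    \qquad
    M:=\frac{2\|\varphi\|_\infty}{\min_{|z|\leq 1-\eta/8}\varphi(z)}.
  \end{equation*}
  If $\eps$ is small, then the argument of $\varphi$ has norm at most $1-\eta/8$ on $\bar U$. Hence
  \begin{equation}
    \label{eq:W-range}
    2\|\varphi\|_\infty e^{kP}\leq W\leq M\|\varphi\|_\infty e^{kP}\qquad\text{on $\bar U$.}
  \end{equation}
  In particular $W\geq\bar u$ on $\Omega\cap\partial U$. We can also choose $A$, depending only on $N$ and $\eta$, such that all values of $W$ lie in the band in \eqref{eq:band}. Applying Lemma~\ref{lem:expansion} with $y=k\ell$ and using \eqref{eq:W-range}, we obtain for small $\eps$
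  \begin{equation*}
    \lambda_+\vartheta^2r_k^2f(W)
    \leq(1-\eta)(1+C_\eta\eps^2)\mu W
    \leq(1-\eta/4)^2\mu W
    =-\vartheta^2r_k^2\Delta W.
  \end{equation*}
  Thus $W$ is a supersolution on $U$ for $\lambda=\lambda_+$. As $\bar u$ is bounded on $\Omega\setminus U$, Lemma~\ref{lem:pasting} provides a bounded supersolution on $\Omega$. The claim follows from Lemma~\ref{lem:minimal}.
\end{proof}

By reducing $f_0$ only partially on infinitely many bands we can move the extremal parameter up to $\lambda_+$ without creating a bounded solution there.

\begin{proposition}[Unbounded extremal solution]
  \label{prop:extremal}
  If $\eps$ is small enough, then there exists $f\leq f_0$ of the form \eqref{eq:form-eps} with smooth $h$ and $|h|,|h'|,|h''|\leq\delta$, such that $\lambda^*(f)=\lambda_+$ and $u^*$ is unbounded.
\end{proposition}
\begin{proof}
  Let $\eta:=\delta/2$ and take $A$ from Lemma~\ref{lem:blocking}. Choose $\zeta\in C_c^\infty(\mathbb R)$ with $0\leq\zeta\leq 1$, $|\zeta'|,|\zeta''|\leq 1$ and $\zeta=1$ on $[-A,A]$. Let $1\leq k_1<k_2<\dots$ be integers such that the functions $\zeta_j:=\zeta(\cdot-k_jP)$ have disjoint supports. Given numbers $\theta_j\in[0,\eta]$ we set
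  \begin{equation*}
    f_j(s):=f_0(s)\Bigl(1-\sum_{i=1}^j\theta_i\zeta_i\bigl(\log(s+\eps^2)\bigr)\Bigr)
    \qquad\text{and}\qquad f:=\lim_{j\to\infty}f_j.
  \end{equation*}
  All these functions are of the form \eqref{eq:form-eps} with $|h|,|h'|,|h''|\leq\eta+C\eps^2\leq\delta$. Moreover $f\leq f_j\leq f_0$, and on every bounded interval $f=f_j$ for large $j$.

  Fix a strictly increasing sequence $(\Lambda_j)_{j\geq 1}$ in $(\lambda_-,\lambda_+)$ with limit $\lambda_+$. We choose $\theta_j$ inductively so that
  \begin{equation}
    \label{eq:tuning}
    \lambda^*(f_j)=\Lambda_j.
  \end{equation}
  Suppose that $\theta_1,\dots,\theta_{j-1}$ have been chosen. By Lemma~\ref{lem:minimal}(iii), $\lambda^*(f_j)$ is a continuous function of $\theta_j$. For $\theta_j=0$ it equals $\lambda^*(f_{j-1})$. This is less than $\Lambda_j$, by Proposition~\ref{prop:gap} if $j=1$ and by induction otherwise. For $\theta_j=\eta$ it is at least $\lambda_+$ by Lemma~\ref{lem:blocking}. The intermediate value theorem gives \eqref{eq:tuning}.

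  Since $f\leq f_j$ for all $j$, we have $\lambda^*(f)\geq\lambda_+$. A bounded solution for $f$ and $\lambda=\lambda_+$ would also be a solution for $f_j$ if $j$ is large, contradicting \eqref{eq:tuning}. Hence $u_{\lambda_+}$ is unbounded and $\lambda^*(f)=\lambda_+$. By Lemma~\ref{lem:minimal}(ii) we have $u^*=u_{\lambda_+}$.
\end{proof}

From now on $\eps$ is fixed, and constants may depend on it.

\begin{proposition}[Growth at the vertex]
  \label{prop:growth}
  The extremal solution from Proposition~\ref{prop:extremal} satisfies \eqref{eq:rate}, and $\int_\Omega(u^*)^q\,dx=\infty$ for all $q>N(p-1)/2$.
\end{proposition}
\begin{proof}
  Let $M(r):=\max_{x_N=r}u^*$. The upper bound in \eqref{eq:rate} follows from $u^*\leq\bar u$ and \eqref{eq:scale}. For the lower bound we consider
  \begin{equation*}
    W(x):=\bigl(1+M(r)\bigr)\bigl(2-x_1^2/r^2\bigr)
  \end{equation*}
  on $U:=\Omega\cap\{x_N<r\}$. As $|x_1|\leq r$ on $\bar U$, we have $W\geq u^*$ on $\Omega\cap\partial U$. Moreover,
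  \begin{equation*}
    -\Delta W=2r^{-2}\bigl(1+M(r)\bigr)
    \qquad\text{and}\qquad
    \lambda_+f(W)\leq C_1\bigl(1+M(r)\bigr)^p
  \end{equation*}
  with $C_1$ independent of $r$. If $C_1(1+M(r))^{p-1}\leq 2r^{-2}$, then pasting $W$ and $u^*$ gives a bounded supersolution for $\lambda=\lambda_+$. This is impossible since $u_{\lambda_+}$ is unbounded. Hence the opposite inequality holds for all $r\in(0,1)$, which proves \eqref{eq:rate}.

  Let $r$ be small and let $x$ be a point with $x_N=r$ and $u^*(x)=M(r)$. On the ball $B(x,r/2)$ the extension of $u^*$ by zero satisfies
  \begin{equation*}
    u^*\leq CM(r)\qquad\text{and}\qquad-\Delta u^*\leq Cr^{-2}M(r).
  \end{equation*}
  By the mean value inequality there is $c>0$, independent of $r$, such that the average of $u^*$ over $B(x,cr)$ is at least $M(r)/2$. Thus $u^*\geq M(r)/4$ on a fixed fraction of this ball. It follows that $\int_\Omega(u^*)^q\,dx\geq c_qr^{N-2q/(p-1)}$ with $c_q>0$, and we let $r\to 0$.
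\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We choose $\eps$ so small that the above results apply, that $p<1+\delta$, and that the Lipschitz constant in Lemma~\ref{lem:shape} is at most $\delta$. Part~(i) follows from Propositions~\ref{prop:extremal} and~\ref{prop:growth}, since $N(p-1)/2<1$. For part~(ii) we take $f=f_0$. By Proposition~\ref{prop:gap} we have $\lambda^*(f_0)<\lambda_+$. By Lemma~\ref{lem:minimal}(i) with $w=\bar u$, the function $u_\lambda$ is a weak solution with the required properties for every $\lambda\leq\lambda_+$.
\end{proof}

The regularity theorems in \cite{cfrs,erneta,le} rest on the estimate $\|u\|_\infty\leq C\|u\|_1$ for bounded stable solutions. Here $u$ is called \emph{stable} if $\lambda\int_\Omega f'(u)\xi^2\,dx\leq\int_\Omega|\nabla\xi|^2\,dx$ for all $\xi\in C_c^\infty(\Omega)$. On our domain this estimate fails along a single minimal branch.

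\begin{corollary}
  In the situation of Theorem~\ref{thm:main}\,{\upshape (i)} the bounded solutions $u_\lambda$, $\lambda<\lambda^*(f)$, are stable, and $\|u_\lambda\|_\infty/\|u_\lambda\|_1\to\infty$ as $\lambda\uparrow\lambda^*(f)$.
\end{corollary}
\begin{proof}
  Suppose that $u_\lambda$ is not stable. Then $-\Delta-\lambda f'(u_\lambda)$ has a principal eigenvalue $-\sigma<0$ on some smooth subdomain with closure in $\Omega$. Let $\psi\geq 0$ be a corresponding eigenfunction, extended by zero. By Kato's inequality $-\Delta\psi\leq(\lambda f'(u_\lambda)-\sigma)\psi$ on $\Omega$. Hence $u_\lambda-t\psi$ is a supersolution for small $t>0$, contradicting Lemma~\ref{lem:minimal}(i).

  For each $r>0$ the function $u^*$ is bounded on $\{x_N\geq r\}$. Therefore
  \begin{equation*}
    \|u_\lambda\|_1\leq C_r+|\Omega\cap\{x_N<r\}|\,\|u_\lambda\|_\infty.
  \end{equation*}
  Since $\|u_\lambda\|_\infty\to\infty$ and $r$ is arbitrary, the second claim follows.
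\end{proof}

\begin{remark}
  (a) The aperture $\vartheta$ of the cone is of order $\eps^4$, whereas $\varrho'$ takes values of both signs of order $\eps^3$ arbitrarily close to the vertex. This is why $\partial\Omega$ is not a graph there, although $\Psi$ is close to the identity.

  (b) The oscillation $h_0$ is of order $\eps^2$, whereas $p-1=\eps^3$, so our nonlinearities are not convex. For the pure power $(1+s)^p$ the extremal solution is bounded if $N\leq 9$ by the argument in \cite{cr}, which only requires the Sobolev inequality on $H_0^1(\Omega)$.
\end{remark}

\section{Blow-up at the boundary for the parabolic problem}
\label{sec:parabolic}
We finally consider the initial boundary value problem
\begin{equation}
  \label{eq:parabolic}
  \begin{aligned}
    u_t-\Delta u & =\lambda f_0(u) &  & \text{in $\Omega\times(0,t_{\max})$,}         \\
    u            & =0              &  & \text{on $\partial\Omega\times(0,t_{\max})$,} \\
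    u(\cdot\,,0) & =u_0            &  & \text{in $\Omega$,}
  \end{aligned}
\end{equation}
with $\Omega$ and $f_0$ given by \eqref{eq:Omega} and \eqref{eq:f0}. Here $0\leq u_0\in L^\infty(\Omega)$ and $t_{\max}$ is the maximal existence time in $L^\infty(\Omega)$.

For convex nonlinearities on smooth domains, a solution starting below a weak stationary solution is global \cite{bcmr}. In the same setting, a solution that increases in time and blows up does so completely \cite{martel}. Complete blow-up, introduced in \cite{bc}, means that the solutions of truncated problems tend to infinity everywhere after $t_{\max}$. For power nonlinearities, blow-up on the boundary has been excluded on convex domains \cite{fm} and, in the subcritical range, on $C^{2+\alpha}$-domains \cite{note}. None of these conclusions holds for \eqref{eq:parabolic}.

\begin{theorem}[Incomplete blow-up at the vertex]
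  \label{thm:parabolic}
  Let $\eps$ be as in Section~\ref{sec:gelfand} and let $\lambda\in[\lambda_-,\lambda_+]$.
  \begin{enumerate}[\upshape (i)]
  \item For every $0\leq u_0\in L^\infty(\Omega)$ we have $t_{\max}<\infty$, although the stationary problem has a weak solution.
  \item Suppose that $u_0\leq\bar u$, for instance $u_0=0$. Then $0\in\partial\Omega$ is the only blow-up point. The solutions of \eqref{eq:parabolic} with $f_0$ replaced by $\min\{f_0,j\}$ are bounded by $\bar u$ for all $t>0$ and all $j\in\mathbb N$. Thus the blow-up is not complete.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The function $\bar u$ is a stationary supersolution of \eqref{eq:parabolic} and of the truncated problems, and it is bounded away from the vertex. Hence (ii) follows from (i) and the comparison principle.

  By comparison it is sufficient to prove (i) for $u_0=0$. Assume that this solution is global. Then $0\leq u\leq\bar u$, and $u_t\geq 0$ since zero is a subsolution. For $t>0$ the solution is smooth up to the lateral boundary.

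  (a) We first find times at which $u$ is almost stationary on a given part of $\Omega$. For $k\geq 0$ let
  \begin{equation*}
    D_k:=\Omega\cap\{r_{k+2}<x_N<r_k\}
    \quad\text{and}\quad
    D_k':=\Omega\cap\{r_{k+3}<x_N<r_{k-1}\}.
  \end{equation*}
  The constants below are independent of $k$. We have $|D_k'|\leq Cr_k^N$. By \eqref{eq:scale} we also have $u\leq Ce^{kP}$ and $\lambda f_0'(u)\leq Cr_k^{-2}$ on $D_k'$. The function $u_t\geq 0$ solves the linearised equation with Dirichlet boundary conditions. Its extension by zero is therefore a subsolution for $\partial_t-\Delta-Cr_k^{-2}$ on the slab $\{r_{k+3}<x_N<r_{k-1}\}$. The parabolic mean value inequality gives
  \begin{equation*}
    \sup_{D_k}u_t(\cdot\,,t)
    \leq\frac{C}{r_k^{N+2}}\int_{t-r_k^2}^t\int_{D_k'}u_t\,dx\,ds
    =\frac{C}{r_k^{N+2}}\int_{D_k'}\bigl(u(x,t)-u(x,t-r_k^2)\bigr)\,dx
  \end{equation*}
  for all $t>r_k^2$. Let $\tau>0$ and $R\in\mathbb N$. Summing over $t=\tau+ir_k^2$ we find that
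  \begin{equation*}
    \sum_{i=1}^Rr_k^2\sup_{D_k}u_t(\cdot\,,\tau+ir_k^2)\leq Ce^{kP}.
  \end{equation*}
  Hence we can fix $R$, independently of $k$ and $\tau$, such that $(\tau,\tau+Rr_k^2]$ contains a time at which
  \begin{equation}
    \label{eq:good-time}
    \vartheta^2x_N^2\bigl|\Delta u+\lambda f_0(u)\bigr|
    =\vartheta^2x_N^2u_t\leq\eps^3e^S\qquad\text{on $D_k$.}
  \end{equation}

  (b) Starting with $t_{-1}:=1$, choose $t_k\in(t_{k-1},t_{k-1}+Rr_k^2]$ such that \eqref{eq:good-time} holds at time $t_k$. Write $\alpha_k:=\alpha_{u(\cdot\,,t_k)}$ and $J_k:=[(k+1/2)\ell,(k+3/2)\ell]$. The set $D_k$ corresponds to $k\ell<y<(k+2)\ell$. Thus Theorem~\ref{thm:comparison} shows that $\alpha_k\neq 1/2$ on $J_k$ and that $\alpha_0(\ell/2)>1/2$. It follows that $\alpha_0>1/2$ on $J_0$.

  Suppose that $\alpha_{k-1}>1/2$ on $J_{k-1}$. As $u$ increases in time, $\alpha_k>1/2$ at the common end point of $J_{k-1}$ and $J_k$, and hence on all of $J_k$. By induction this holds for every $k$. Therefore $\|u(\cdot\,,t_k)\|_\infty\geq e^{kP}/(2m)\to\infty$, while
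  \begin{equation*}
    t_k\leq 1+R\sum_{j=0}^\infty r_j^2<\infty.
  \end{equation*}
  This contradicts the assumption that $u$ is global.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{bc}
P.~Baras and L.~Cohen, \emph{Complete blow-up after $T_{\max}$ for the solution of a semilinear heat equation}, J. Funct. Anal. \textbf{71} (1987), 142--174.

\bibitem{bcn}
H.~Berestycki, L.~Caffarelli and L.~Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25} (1997), 69--94.

\bibitem{brezis}
H.~Brezis, \emph{Is there failure of the inverse function theorem?}, Morse theory, minimax theory and their applications to nonlinear differential equations, Int. Press, 2003, 23--33.

\bibitem{bcmr}
H.~Brezis, T.~Cazenave, Y.~Martel and A.~Ramiandrisoa, \emph{Blow up for $u_t-\Delta u=g(u)$ revisited}, Adv. Differential Equations \textbf{1} (1996), 73--90.

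\bibitem{bv}
H.~Brezis and J.~L.~V\'azquez, \emph{Blow-up solutions of some nonlinear elliptic problems}, Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997), 443--469.

\bibitem{cabre10}
X.~Cabr\'e, \emph{Regularity of minimizers of semilinear elliptic problems up to dimension 4}, Comm. Pure Appl. Math. \textbf{63} (2010), 1362--1380.

\bibitem{cabre22}
X.~Cabr\'e, \emph{H\"older regularity of stable solutions to semilinear elliptic equations up to $\mathbb R^9$: full quantitative proofs}, arXiv:2205.11352.

\bibitem{cfrs}
X.~Cabr\'e, A.~Figalli, X.~Ros-Oton and J.~Serra, \emph{Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math. \textbf{224} (2020), 187--252.

\bibitem{cr}
M.~G.~Crandall and P.~H.~Rabinowitz, \emph{Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems}, Arch. Rational Mech. Anal. \textbf{58} (1975), 207--218.

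\bibitem{erneta}
I.~U.~Erneta, \emph{Boundary H\"older continuity of stable solutions to semilinear elliptic problems in $C^{1,1}$ domains}, arXiv:2305.07062.

\bibitem{fs}
L.~Friedlander and M.~Solomyak, \emph{On the spectrum of the Dirichlet Laplacian in a narrow strip}, Israel J. Math. \textbf{170} (2009), 337--354.

\bibitem{fm}
A.~Friedman and B.~McLeod, \emph{Blow-up of positive solutions of semilinear heat equations}, Indiana Univ. Math. J. \textbf{34} (1985), 425--447.

\bibitem{gt}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{hmr}
J.~Hor\'ak, P.~J.~McKenna and W.~Reichel, \emph{Very weak solutions with boundary singularities for semilinear elliptic Dirichlet problems in domains with conical corners}, J. Math. Anal. Appl. \textbf{352} (2009), 496--514.

\bibitem{le}
P.~Le, \emph{Boundary regularity without convexity and finite Morse index bounds}, arXiv:2612.47311.

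\bibitem{martel}
Y.~Martel, \emph{Complete blow up and global behaviour of solutions of $u_t-\Delta u=g(u)$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{15} (1998), 687--723.

\bibitem{nedev}
G.~Nedev, \emph{Regularity of the extremal solution of semilinear elliptic equations}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 997--1002.

\bibitem{note}
\emph{A note on boundary blow-up for the subcritical semilinear heat equation}, preprint, arXiv:2612.26875.

\bibitem{villegas}
S.~Villegas, \emph{Boundedness of extremal solutions in dimension 4}, Adv. Math. \textbf{235} (2013), 126--133.

\bibitem{yz}
B.~Yu and Y.~Zhou, \emph{Singular extremal solutions on thin ellipsoids with varying nonlinearities}, arXiv:2609.06673.

\bibitem{zhang}
Y.~R.-Y.~Zhang, \emph{Strictly stable solutions in uniformly convex planar domains may have nonconvex superlevel sets}, arXiv:2607.06031.

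\end{thebibliography}

\end{document}
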